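\documentclass[aps,prd,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact lukewarm black holes in quadratic gravity, with and without charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static, spherically symmetric black holes whose event and cosmological horizons have equal temperatures are shown to exist as exact solutions of quadratic gravity coupled to a Maxwell field. If the coefficients $\alpha$ of $R^2$ and $\beta$ of $R_{ab}R^{ab}$ satisfy $\beta<0$ and $1+8\alpha\Lambda+4\beta\Lambda>0$, there is such a black hole for every charge in the range $0\le Z^2<3(1+8\alpha\Lambda+4\beta\Lambda)/(16\Lambda)$. The couplings need not be small. The range includes a neutral black hole, which has no counterpart in general relativity. The known first-order formulas are recovered, with an error estimate, as a limit of the exact solutions.
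\end{abstract}

\maketitle

\section{Introduction}

Terms quadratic in the curvature are the leading corrections to the Einstein--Hilbert action, and they make the theory renormalizable \cite{Stelle}. They also enlarge the set of classical solutions. L\"u, Perkins, Pope and Stelle found numerically a static black hole different from that of Schwarzschild \cite{LPPS}. Podolsk\'y, \v{S}varc, Pravda and Pravdov\'a simplified the field equations by writing the metric as conformal to a direct product. Their method gives power series about a horizon, also with a cosmological constant \cite{Kundt} and with charge \cite{Charged}. A series about one horizon does not decide whether a second boundary condition can be met. For $\Lambda=0$ and no charge, Goldstein and Jejjala recently gave a computer-assisted existence proof of asymptotically flat non-Schwarzschild black holes with horizon radii close to one particular value \cite{GJ}.

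For $\Lambda>0$ the second boundary is the cosmological horizon. A black hole with two distinct horizons of equal temperature is called lukewarm \cite{MM,Romans}. Such geometries have smooth compact Euclidean sections, which describe pair creation \cite{MR}, and they are natural backgrounds for thermal quantum states \cite{WY}. In Einstein--Maxwell theory they exist for charges $0<Z^2<3/(16\Lambda)$. At the upper end they branch off the charged Nariai solutions $dS_2\times S^2$ (see Ref.~\cite{LeBrun} for the Riemannian picture). At the lower end the black hole disappears.

Matyjasek and Zwierzchowska asked whether lukewarm black holes exist in quadratic gravity \cite{MZ}. They constructed them to first order in the couplings and left the exact problem open. Their semiclassical sequel \cite{MZ2} and recent work on four-derivative corrections to charged de Sitter black holes \cite{Pantig} are also of first order. We know of no existence result for the full equations when the Weyl-squared term is present.

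Here we solve the exact problem for the non-tachyonic sign $\beta<0$. Theorem~\ref{main} gives a lukewarm black hole for every charge below an explicit Nariai value, zero included. The proof is analytic. It uses the coordinates of Ref.~\cite{Kundt} and a standard global bifurcation theorem. The new ingredients are a convexity property preserved along the branch and the a priori bounds that follow from it. We also construct near-Nariai solutions for either sign of $\beta$ (Proposition~\ref{local}) and prove that the formulas of Ref.~\cite{MZ} describe the exact solutions at weak coupling (Theorem~\ref{weak}).

\section{Equations of the Quadratic Gravity}

We set Newton's constant to one, assume $\Lambda>0$, and take
\begin{equation}
S=\frac1{16\pi}\int\left(R-2\Lambda+\alpha R^2+\beta R_{ab}R^{ab}-F_{ab}F^{ab}\right)\sqrt{-g}\,d^4x ,
\end{equation}
which gives the field equations of Ref.~\cite{MZ}. Up to the Gauss--Bonnet term, the quadratic part is $(\alpha+\beta/3)R^2+\frac12\beta\,C_{abcd}C^{abcd}$. In terms of the trace-free Ricci tensor $S_{ab}$ and the Bach tensor $B_{ab}=(\nabla^c\nabla^d+\frac12R^{cd})C_{acbd}$, the equations are
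\begin{equation}
G_{ab}+\Lambda g_{ab}+2\left(\alpha+\tfrac{\beta}{3}\right)\left(RS_{ab}+g_{ab}\Box R-\nabla_a\nabla_bR\right)+2\beta B_{ab}=8\pi T_{ab}.
\label{full}
\end{equation}
They hold whenever
\begin{equation}
R=4\Lambda,\qquad \gamma S_{ab}+2\beta B_{ab}=8\pi T_{ab},\qquad \gamma=1+8\Lambda\left(\alpha+\tfrac\beta3\right).
\label{red}
\end{equation}

Following Ref.~\cite{Kundt}, write the static, spherically symmetric line element as
\begin{equation}
ds^2=r^2(x)\left(-H(x)\,dt^2+\frac{dx^2}{H(x)}+d\Omega^2\right).
\label{metric}
\end{equation}
The Coulomb field has $8\pi T^\theta_\theta=-8\pi T^t_t=-8\pi T^x_x=Z^2/r^4$, where $Z^2$ is the sum of the squares of the electric and magnetic charges. For $\gamma\ne0$ define
\begin{equation}
y=2\sqrt\Lambda\,r,\quad u=\frac1y,\quad v=u'',\quad \sigma=2-H'',\quad
\lambda=-\frac{4\beta\Lambda}{3\gamma},\quad e=\frac{4\Lambda Z^2}{\gamma},
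\end{equation}
and put $\Phi(\xi)=\xi-\xi^2/4$. Primes denote $d/dx$.

The function $\sigma$ is the scalar curvature of the product metric in (\ref{metric}). With the null vector $k=\partial_x+H^{-1}\partial_t$, the conformal transformation rules give
\begin{gather*}
\frac{R}{4\Lambda}=u^2\sigma+6u(Hu')'-12Hu'^2,\qquad
S_{kk}=\frac{2v}{u},\qquad S_{\theta\theta}=1-\frac\sigma4-\frac{(Hu')'}{2u},\\
r^2B_{kk}=-\tfrac16\sigma'',\qquad r^2B_{\theta\theta}=\tfrac16\Phi(\sigma)-\tfrac1{12}(H\sigma')' .
\end{gather*}
A trace-free tensor with these symmetries is determined by its $kk$ and $\theta\theta$ components. Hence (\ref{red}) is equivalent to
\begin{align}
&u^2\sigma+6u(Hu')'-12Hu'^2=1,&&\text{i.e.}\quad 6(Hy')'=y(\sigma-y^2),\label{A}\\
&\lambda\sigma''=-2y^3v,&&\text{i.e.}\quad (y^2-\lambda\sigma)''=6y'^2,\label{B}\\
&P=e+\lambda\Phi(\sigma)-\tfrac12\lambda H'\sigma',\label{C}
\end{align}
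where
\begin{equation}
P=\frac{u(4-\sigma)-2u'H'-6Hv}{4u^3}=\Phi(y^2)-yy'H'-3Hy'^2 .
\label{P}
\end{equation}
The two forms of $P$ agree by (\ref{A}).

\section{Exact Solution}

\subsection{General Case}

We first derive some identities valid for all solutions with $\lambda\neq0$. Differentiating the second form of $P$ and using (\ref{A}) gives
\begin{equation}
P'=H'y^3v .
\label{dP}
\end{equation}
The derivative of the right side of (\ref{C}) is $-\frac12\lambda H'\sigma''$, which is the same by (\ref{B}). Thus (\ref{C}) is a first integral of (\ref{A}) and (\ref{B}), and its only role is to determine the charge. With $\varphi=y^2-\lambda\sigma$ it reads
\begin{equation}
e=\Phi(y^2)-\lambda\Phi(\sigma)-\tfrac12(H\varphi')'.
\label{ediv}
\end{equation}

Next multiply the first form of $P$ by $4u^3$ and differentiate twice, using (\ref{dP}) and (\ref{B}). The two steps give
\begin{gather}
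12u^2u'P+12H'v+6Hv'=u'\sigma-u\sigma',\label{D}\\
6Hv''+18H'v'+\left(W-\frac{2}{\lambda u^2}\right)v=-24uu'^2P,\label{E}
\end{gather}
where $W=12u^2P+12u'H'/u+12H''-\sigma$.

At a zero of $H$, Eqs.~(\ref{C}), (\ref{P}), (\ref{D}) and (\ref{A}) give in turn
\begin{align*}
\frac{2(P-e)}\lambda&=\frac\sigma2(4-\sigma)-H'\sigma'
=2\sigma u^2P+\frac{H'}{u}(u'\sigma-u\sigma')\\
&=2P\,(u^2\sigma+6uu'H')+12H'^2yv=2P+12H'^2yv .
\end{align*}
Therefore
\begin{equation}
(1-\lambda)P=e+6\lambda H'^2yv\qquad\text{on a horizon.}
\label{F}
\end{equation}

\subsection{$T_H=T_C$ case}

The surface gravity of $\partial_t$ at a zero of $H$ is $|H'|/2$. An affine change of $x$, with a rescaling of $H$ and $t$, puts the event horizon at $x=-1$ and the cosmological horizon at $x=1$. We label values there by $+$ and $c$. The temperatures are equal and nonzero precisely when
\begin{equation}
H(\pm1)=0,\qquad H'(\pm1)=\mp2b,\qquad b>0 .
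\label{bc}
\end{equation}
From now on a \emph{solution} is a smooth solution of (\ref{A}), (\ref{B}) and (\ref{bc}) on $[-1,1]$, with $y>0$ there and $H>0$ in the interior. Its Euclidean section, with period $2\pi/b$, is a smooth metric on $S^2\times S^2$. The reflection $x\to-x$ maps solutions to solutions.

Let $\av{\cdot}$ denote the mean over $[-1,1]$. Equations (\ref{bc}) and (\ref{ediv}) give
\begin{gather}
\av\sigma=m:=2+2b,\qquad \av{x\sigma}=0,\label{mom}\\
e=\av{\Phi(y^2)}-\lambda\av{\Phi(\sigma)}.\label{G}
\end{gather}
The solutions with constant $y$ are the Nariai solutions
\begin{equation}
H=b(1-x^2),\qquad y^2=\sigma=m,\qquad e=(1-\lambda)(1-b^2).
\end{equation}
The one with $b=1/2$ will be called $N$. Its charge is given by
\begin{equation}
Z_N^2=\frac{3\gamma(1-\lambda)}{16\Lambda}=\frac{3}{16\Lambda}\,(1+8\alpha\Lambda+4\beta\Lambda).
\end{equation}

Put $s=(r_c-r_+)/(r_c+r_+)$ and $u_0=(u_++u_c)/2$. For $\lambda=0$ the lukewarm Reissner--Nordstr\"om--de Sitter family is
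\begin{equation}
u=u_0(1-sx),\quad H=\tfrac14(1-x^2)(2-s^2-s^2x^2),\quad b=\tfrac12(1-s^2),\quad u_0^{-2}=4e=3(1-s^2)^2 .
\label{RN}
\end{equation}

For $\lambda\ne0$ we write the problem as an operator equation. Let $\Pi$ be the $L^2$ projection that removes the components along $1$ and $x$, and let $Jf=\int_{-1}^x(x-\xi)f(\xi)\,d\xi$. Define the following Banach spaces of functions on $[-1,1]$:
\[
X=\{\eta\in C^1:(1-x^2)\eta'\in C^1\}\times\Pi C^0,\qquad Y=C^0\times\Pi C^0 .
\]
Given $b>0$ and $(\eta,\chi)\in X$, set
\[
y=\sqrt m\,(1+\eta),\qquad \sigma=m+\chi,\qquad H=b(1-x^2)-J\chi .
\]
Then (\ref{bc}) holds automatically, and (\ref{A}) and (\ref{B}) become ${\cal F}=0$, where
\begin{equation}
{\cal F}(b;\eta,\chi)=\Big(6(H\eta')'-(1+\eta)(\sigma-y^2),\ \ \lambda\chi-\Pi\big[y^2-6J(y'^2)\big]\Big)\in Y .
\end{equation}
This map is analytic on the open set ${\cal O}\subset\mathbb R\times X$ where $b>0$ and both $y$ and $H/(1-x^2)$ are positive on $[-1,1]$. The Nariai solutions are the points $(b;0,0)$.

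The derivative of ${\cal F}$ in $(\eta,\chi)$ is Fredholm of index zero throughout ${\cal O}$. Indeed, up to compact terms it is triangular, with diagonal entries $\eta\mapsto6(H\eta')'$ and $\chi\mapsto\lambda\chi$. The first has the constants as its kernel and the functions of zero mean as its range. The second is invertible.

At a zero of ${\cal F}$,
\begin{equation}
6Hy'=\int_{-1}^xy(\sigma-y^2)\,d\xi=-\int_x^1y(\sigma-y^2)\,d\xi .
\label{int}
\end{equation}
If $y\in C^j$ with $j\geq1$, the second component of ${\cal F}$ gives $\sigma\in C^j$. Since the zeros of $H$ are simple, (\ref{int}) then gives $y\in C^{j+1}$. These steps depend smoothly on the data, with three consequences:
\begin{itemize}
\item The zeros of ${\cal F}$ in ${\cal O}$ are exactly the solutions.
\item A family of solutions that is continuous (smooth) in $\mathbb R\times X$ is continuous (smooth) in every $C^j$.
\item At fixed $\lambda$, a set of solutions on which $b$, $1/y$, $(1-x^2)/H$ and $\|y\|_{C^1}$ are bounded has compact closure in ${\cal O}$.
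\end{itemize}

The horizons are regular. Near $x=-1$, the relations $\sigma=(y^2-\varphi)/\lambda$, $H=2b(1+x)+J(2-\sigma)$ and (\ref{int}) express $y'$ as a Lipschitz function of $(y,\varphi)$ in the supremum norm. Integrating $y'$ and $\varphi''=6y'^2$ with the given horizon data defines a contraction, both on a short interval and on a small complex disc. The solution is therefore analytic and continues through the horizon. The same holds at $x=1$.

We shall use the theorems of Crandall and Rabinowitz \cite{CR} and of Rabinowitz \cite{Rab}, in the form given by Shi and Wang (Theorem 4.3 of Ref.~\cite{SW}).

\medskip\noindent\textbf{Bifurcation theorem.} \emph{Let $V\subset\mathbb R\times X$ be open and connected, and let ${\cal F}:V\to Y$ be smooth, with ${\cal F}(b;0)=0$ and $D_X{\cal F}$ Fredholm of index zero on $V$. Suppose that the kernel of $L=D_X{\cal F}(b_0;0)$ is spanned by $w\neq0$ and that $\partial_bD_X{\cal F}(b_0;0)w$ is not in the range of $L$. Then near $(b_0;0)$ the zeros of ${\cal F}$ consist of the trivial ones $(b;0)$ and one smooth curve, whose $X$-component is tangent to $w$. Moreover, in the closure in $V$ of the set of nontrivial zeros, the component containing $(b_0;0)$ is either noncompact or contains a point $(b;0)$ with $b\ne b_0$.}

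\subsection{Near-Nariai configurations}

\begin{proposition}\label{local}
Let $\lambda\neq0$ and $\lambda\ne-2/[(n-1)(n+2)]$ for $n=2,3,\dots$. Near $N$, the nonconstant solutions together with $N$ form one smooth curve parametrized by $s$. On it,
\begin{gather}
u=u_0\left[1-sx-\frac{\lambda s^2}{2(1+2\lambda)}(1-x^2)+O(s^3)\right]\quad\text{in }C^2,\label{uloc}\\
e=\frac34(1-\lambda)-\frac{3(5+12\lambda+3\lambda^2)}{10(1+2\lambda)}\,s^2+O(s^4).\label{eloc}
\end{gather}
If $0<\lambda<1$, no Nariai solution other than $N$ is a limit of nonconstant solutions.
\end{proposition}

When $Z_N^2>0$ the charge is real for small $s$, so these are exact lukewarm black holes for either sign of $\beta$.

\emph{Proof.} At $(b;0,0)$ the linearization is
\[
(\eta,\chi)\mapsto\Big(6b\big((1-x^2)\eta'\big)'+2m\eta-\chi,\ \ \lambda\chi-2m\Pi\eta\Big).
\]
The Legendre coefficients of an element of its kernel satisfy
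\[
\eta_0=0,\qquad (4-8b)\eta_1=0,\qquad \big[2m(1-1/\lambda)-6bn(n+1)\big]\eta_n=0\quad(n\ge2).
\]
For $0<\lambda<1$ the bracket is negative. The linearization is then invertible for $b\ne1/2$, which proves the last assertion.

At $b=1/2$ the bracket vanishes only at the excluded values of $\lambda$, so the kernel is spanned by $w=(x,0)$. Every element of the range has first component orthogonal to $x$, whereas $\partial_bD_X{\cal F}\,w=(-8x,0)$. The bifurcation theorem gives the curve. Since its tangent is $w$, we may use $s$ as the parameter, and reflection acts by $s\to-s$.

The terms of order $s^2$ are thus even in $x$, and the linearization is injective on even functions. It suffices to solve for them with the ansatz
\begin{gather*}
u=u_0\left[1-sx+as^2(x^2-1)+\dots\right],\qquad u_0^{-2}=3+c_2s^2+\dots,\\
H=(\tfrac12+b_2s^2)(1-x^2)+As^2(1-x^2)^2+\dots .
\end{gather*}
At order $s^2$, Eq.~(\ref{B}) gives $a=2\lambda A$, and (\ref{A}) gives $A+a=1/4$ and $c_2=2b_2+4A-6$. Now multiply the $s^3$ term of (\ref{A}) by $x$ and integrate. The third-order unknowns drop out, leaving $5b_2+10A+9a=0$. Hence
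\[
a=\frac{\lambda}{2(1+2\lambda)},\qquad b_2=-\frac12+\frac a5,\qquad c_2=-6-\frac{18a}5 .
\]
To this order $y^2$ has mean $3+(c_2+3+4a)s^2$ and variance $12s^2$, while $\sigma$ has mean $3+2b_2s^2$ and no variance. Substitution in (\ref{G}) gives (\ref{eloc}). \hfill$\blacksquare$

\subsection{Convex configurations}

Call a solution \emph{convex} if $u'<0$ and $v=u''>0$ on all of $[-1,1]$. Its area radius increases from $r_+$ to $r_c$. Since $S_{kk}=2v/u>0$, it is neither an Einstein metric nor a Reissner--Nordstr\"om--de Sitter metric. The first lemma shows that convexity cannot be lost while the charge is real.

\begin{lemma}\label{strict}
Let $0<\lambda<1$. A nonconstant solution with $e\ge0$, $u'\le0$ and $v\ge0$ is convex. Moreover, $\sigma$ is concave, $H'$ has a single zero $x_*$, and
\begin{equation}
\sigma'_+>0>\sigma'_c,\qquad \sigma_+,\sigma_c\le m,\qquad H\ge b(1-x^2),\qquad P\ge0 .
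\label{signs}
\end{equation}
\end{lemma}

\emph{Proof.} Suppose $v\equiv0$. Then $\sigma=m$ by (\ref{B}) and (\ref{mom}), and the coefficient of $x^2$ in (\ref{A}) gives $mu'^2=0$, which is excluded. Hence $\sigma$ is concave and not affine. Since $\av{(1-x^2)\sigma'}=2\av{x\sigma}=0$, it follows that $\sigma'_+>0>\sigma'_c$.

As $H''$ is convex, $H'$ is nondecreasing, then strictly decreasing, then nondecreasing; the first and last stages may be absent. It runs from $2b$ to $-2b$, so it has a single zero. The same reasoning applies to $h=H-b(1-x^2)$, for which $h=h'=0$ at both ends. It shows that $h$ first rises and then falls. Thus $h\ge0$, and $m-\sigma=h''\ge0$ at both ends.

By (\ref{F}), $P\ge0$ at both ends. By (\ref{dP}), $P$ is nondecreasing before $x_*$ and nonincreasing after it. So $P\ge0$ everywhere.

Equation (\ref{E}) now implies $(H^3v')'\le KH^2v$ for some constant $K$. Suppose $v(x_0)=0$ with $x_0\in[-1,1]$. Then $H^3v'$ vanishes at $x_0$, and $H^{-3}\int_{x_0}^xH^2$ is bounded near $x_0$. Two integrations give $\max_Iv\le K'|I|\max_Iv$ on short intervals $I$ with endpoint $x_0$, so $v$ vanishes near $x_0$. The zero set of $v$ is therefore open and closed, and hence empty.

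It follows that $u'$ is strictly increasing, so $u'<0$ on $[-1,1)$. If $u'_c=0$, Eq.~(\ref{D}) would give $24bv_c=u_c\sigma'_c<0$, a contradiction. \hfill$\blacksquare$

\begin{lemma}\label{bounds}
For each $\delta>0$ there is a constant $C$ with the following property. If $0<\lambda\le1-\delta$, every convex solution with $e\ge0$ and $e+\lambda\ge\delta$ satisfies
\[
C^{-1}\le b<2,\qquad C^{-1}\le y<\sqrt{12},\qquad 0<\sigma<12,\qquad |y'|+|\sigma'|\le C .
\]
\end{lemma}

\emph{Proof.} Below, $C$ denotes constants depending only on $\delta$. Put $p=y'/y>0$. At the horizons, (\ref{A}), (\ref{P}) and (\ref{D}) read
\begin{align}
\sigma_+&=y_+^2+12bp_+,& \sigma_c&=y_c^2-12bp_c,\label{h1}\\
P_+&=\Phi(y_+^2)-2by_+^2p_+,& P_c&=\Phi(y_c^2)+2by_c^2p_c,\label{h2}\\
12u_+^2p_+P_+&=24by_+v_++p_+\sigma_++\sigma'_+,\quad& p_c\sigma_c&=12u_c^2p_cP_c+24by_cv_c-\sigma'_c.\label{h3}
\end{align}

\emph{Step 1: upper bounds.} Equations (\ref{h1}), (\ref{h3}) and (\ref{signs}) give $\sigma_+,\sigma_c>0$. A nonnegative concave function is at most twice its mean, so $0<\sigma\le2m$.

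On $[x_*,1]$ we have $u'H'\ge0$, so the first form of $P\geq0$ gives $\sigma\le4$ there, that is, $H''\ge-2$. Integration yields $2b\le2(1-x_*)<4$. Thus $b<2$ and $\sigma<12$. Equations (\ref{h1}) and (\ref{h2}) give $0\le P_c=y_c^2(1-y_c^2/12-\sigma_c/6)$, so $y_c^2<12$.

\emph{Step 2: the lower bound on $b$.} We may assume $b\le1/4$. Favard's inequality \cite{Favard} states that $\av{\sigma^2}\le\frac43\av\sigma^2$ for nonnegative concave $\sigma$. It gives $\av{\Phi(\sigma)}\ge m-m^2/3\ge5/12$, so $\av{y^2}\ge5\delta/12$ by (\ref{G}). Convexity of $u$ gives $y\le y_c/[1+p_c(1-x)]$. Consequently
\begin{equation}
\frac{5\delta}{12}\le\av{y^2}\le\frac{y_c^2}{1+2p_c},\qquad
y_c^2-y_+^2\ge\frac{2p_cy_c^2}{1+2p_c}\ge\frac{5\delta}6\,p_c .
\label{pc}
\end{equation}
In particular $p_c\le C$.

Now compare the two horizons. By (\ref{h2}), (\ref{F}) and (\ref{h3}),
\[
(y_c^2-y_+^2)\left(1-\frac{y_c^2+y_+^2}4\right)\le P_c-P_+\le\frac{24\lambda b^2y_cv_c}{1-\lambda}\le\frac{b\,p_c\sigma_c}{\delta}.
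\]
With (\ref{pc}) this gives $y_c^2+y_+^2\ge4-Cb$. Then (\ref{h1}) yields
\[
(m-\sigma_+)+(m-\sigma_c)+12bp_+=4+4b-y_+^2-y_c^2+12bp_c\le Cb .
\]
All three terms on the left are nonnegative. Hence $p_+\le C$ and, by concavity, $\sigma\ge m-Cb$ everywhere. The function $\sigma-m+Cb$ is nonnegative and concave with mean $Cb$, so it is at most $2Cb$. It follows that $|H''|=|\sigma-2|\le Cb$, and so
\[
H\le Cb\,(1-x^2),\qquad y_+^2=\sigma_+-12bp_+\ge2-Cb .
\]

If $y_+<1$, the last inequality already gives $b\ge1/C$. Otherwise $y\ge1$, and $p=|u'|y\le|u'_+|y_c\le C$. Multiply the second form of (\ref{A}) by $x/y$ and integrate, using $\av{x\sigma}=0$. The result is an identity of Kazdan--Warner type \cite{KW}:
\[
\int_{-1}^1(1-x^2)y^2p\,dx=6\int_{-1}^1Hp\,(1-xp)\,dx .
\]
The left side is at least $\int(1-x^2)p\,dx>0$, and the right side is at most $Cb\int(1-x^2)p\,dx$. So again $b\ge1/C$.

\emph{Step 3: the remaining bounds.} Since $|\sigma-y^2|<12$ and $y$ increases, (\ref{int}) and (\ref{signs}) give
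\[
p\le\frac2{b(1-x)},\qquad y'\le\frac{2y_c}{b(1+x)} .
\]
Together these give $y'\le2y_c/b$ everywhere. Thus $y(1-b/4)\ge y_c/2$, while $p\le8/b^2$ for $x\le1-b/4$. Hence $y_c\le Cy_+$. By (\ref{int}), $2y_c^3\ge\int y^3dx=\int y\sigma\,dx\ge4y_+$, so $y_+\ge1/C$.

Finally, $u_+^2P_+\le1$ by (\ref{h2}). Equation (\ref{h3}) then bounds $\sigma'_+$ and $|\sigma'_c|$, and concavity bounds $\sigma'$ in between. \hfill$\blacksquare$

\subsection{Arbitrary charge}

\begin{theorem}\label{main}
Let $\Lambda>0$, $\beta<0$ and $1+8\alpha\Lambda+4\beta\Lambda>0$. For every charge with
\[
0\le Z^2<\frac3{16\Lambda}\,(1+8\alpha\Lambda+4\beta\Lambda),
\]
the equations (\ref{full}) have an exact static, spherically symmetric black hole solution whose event and cosmological horizons are regular and have the same nonzero temperature. The solution is convex and satisfies $R=4\Lambda$ and $r_+<r_c<\sqrt{3/\Lambda}$. These black holes belong to a compact connected family that contains the Nariai solution $N$.
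\end{theorem}

\emph{Proof.} The hypotheses say that $\gamma>0$ and $0<\lambda<1$. Extend $e$ to a continuous function on ${\cal O}$ by (\ref{G}). Let $V$ be the component of $\{e>0\}\subset{\cal O}$ that contains $N$. In the closure in $V$ of the nonconstant solutions, let ${\cal K}$ be the component containing $N$. By Proposition~\ref{local}, ${\cal K}$ contains no other Nariai solution. By the bifurcation theorem, ${\cal K}$ is therefore not compact.

Let ${\cal A}\subset{\cal K}$ consist of $N$ and of those solutions that are convex or are reflections of convex ones. Convexity is an open condition in $C^2$. By (\ref{uloc}), all nonconstant solutions near $N$ are convex up to reflection. So ${\cal A}$ is open in ${\cal K}$. By Lemma~\ref{strict} it is also closed, and hence ${\cal A}={\cal K}$.

Lemma~\ref{bounds} with $\delta=\min(\lambda,1-\lambda)$, together with (\ref{signs}), shows that the closure $\overline{\cal K}$ in ${\cal O}$ is compact. It is also connected. If $e$ were positive on $\overline{\cal K}$, this set would lie in $V$ and would equal ${\cal K}$, contradicting noncompactness. So $e=0$ somewhere on $\overline{\cal K}$, and by connectedness $e$ takes every value in $[0,\frac34(1-\lambda)]$ there.

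By Proposition~\ref{local}, every point of $\overline{\cal K}$ other than $N$ is nonconstant. By Lemma~\ref{strict} it is convex up to reflection, also when $e=0$. Reflecting where necessary is a continuous operation on $\overline{\cal K}$, and it produces the required family. The bound on $r_c$ is the inequality $y_c^2<12$. \hfill$\blacksquare$

\medskip
Two special cases deserve comment. First let $Z=0$. Equation (\ref{h3}) gives $P_+>0$ and $24by_+v_+<12u_+^2p_+P_+$. Inserting this in (\ref{F}) and using (\ref{h1}), we find $y_+^2<\lambda\sigma_+\le\lambda m<6\lambda$. The neutral lukewarm black hole thus satisfies
\begin{equation}
r_+^2<2|\beta|/\gamma .
\label{small}
\end{equation}
It shrinks to zero size as $\beta\to0$, so an expansion about general relativity cannot detect it.

Second, let $\beta<0$ and $\gamma>0$ but $1+8\alpha\Lambda+4\beta\Lambda\le0$, so that $\lambda\ge1$. A convex solution still has $\sigma_+>0$ and $\sigma'_+>0$, and hence $P_+>0$ by (\ref{h3}). Then (\ref{F}) forces $e<0$. For $\beta<0$ and $\gamma>0$, the condition $1+8\alpha\Lambda+4\beta\Lambda>0$ is therefore necessary as well as sufficient for a convex solution with real charge to exist.

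\subsection{Small couplings}

\begin{theorem}\label{weak}
Fix $\delta>0$ and put $\Theta=\Lambda(r_++r_c)^2/3$. As $\lambda\to0^+$, uniformly over all convex solutions with $\delta\le e\le\frac34-\delta$, the functions $u$ and $H$ differ from those in (\ref{RN}) by $O(\lambda)$, and
\begin{align}
\Theta&=1-\lambda\,\frac{s^2(3-s^2)}{5(1-s^2)}+O(\lambda^2),\label{w1}\\
e&=\frac34(1-s^2)^2-\frac{3\lambda}{20}(1-s^2)(5+9s^2-2s^4)+O(\lambda^2).\label{w2}
\end{align}
\end{theorem}

\emph{Proof.} Lemma~\ref{bounds} applies uniformly, so $P$, $W$ and $(1-s)^{-1}$ are bounded. At a maximum of $v$, whether interior or on a horizon, $6Hv''+18H'v'\le0$. For small $\lambda$, Eq.~(\ref{E}) then gives $\max v\le C\lambda\max u'^2$. Since $\av{u'}=-u_0s$, we obtain
\[
u'=-u_0s\,[1+O(\lambda)],\qquad v=O(\lambda s^2),\qquad \sigma''=O(1).
\]
Put $\hat e=e/(1-\lambda)$. By (\ref{F}) and (\ref{dP}), $P-\hat e$ is $O(\lambda^2s^2)$ on the horizons and $O(\lambda s^2)$ between them.

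Differentiating (\ref{E}) once and then twice gives equations of the same type for $v'$ and $v''$. The coefficient $18$ becomes $24$ and $30$, the function $W$ changes by bounded terms, and the right sides are bounded in turn. The same argument, applied at the extrema, gives $v',v''=O(\lambda)$. Hence (\ref{E}) yields
\begin{equation}
v=12\lambda e\,u^3u'^2+O(\lambda^2).
\label{vv}
\end{equation}

The second form of $P$ can be written as
\begin{equation}
P-\Phi(y^2)=u'(Hy^3)'.
\label{ode}
\end{equation}
Multiplying by $u'$ and integrating gives
\begin{equation}
\int_{-1}^1[P-\Phi(y^2)]\,u'\,dx=-2\int_{-1}^1u'vHy^3\,dx .
\label{II}
\end{equation}
We have $y_+=\sqrt{3\Theta}\,(1-s)$, $y_c=\sqrt{3\Theta}\,(1+s)$ and $u_0^{-2}=3\Theta(1-s^2)^2$. Define $d$ as $\hat e$ minus the mean of $\Phi(u^{-2})$ over $u_c\le u\le u_+$, so that
\begin{equation}
\hat e=3\Theta(1-s^2)\left[1-\tfrac14\Theta(3+s^2)\right]+d .
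\label{d}
\end{equation}
By (\ref{h2}), the sum of $u^3[\Phi(y^2)-P]$ over the two horizons equals $2b\int v\,dx$. After substitution of (\ref{d}), this relation becomes
\begin{equation}
4s^2(\Theta-1)=\frac{(1+3s^2)\,d}{3\Theta(1-s^2)}+\frac{b(1-s^2)}{u_0}\int_{-1}^1v\,dx+O(\lambda^2s^2).
\label{I}
\end{equation}

Equation (\ref{II}) gives $d=O(\lambda s^2)$. Then (\ref{I}) and (\ref{d}) give $\Theta=1+O(\lambda)$ and $e=\frac34(1-s^2)^2+O(\lambda)$. In particular $s$ stays away from zero. Integrating (\ref{ode}) from $x=-1$ shows that $H$ and $b$ agree with (\ref{RN}) up to $O(\lambda)$.

Now (\ref{vv}) reads $v=3\lambda s^2u^3+O(\lambda^2)$. The integral term in (\ref{I}) is therefore $\lambda s^2(1+s^2)+O(\lambda^2)$. By (\ref{dP}), $\int(P-\hat e)u'dx=-\int H'y^2v\,dx+O(\lambda^2)$, so (\ref{II}) gives, up to $O(\lambda^2)$,
\[
-2u_0s\,d=\int_{-1}^1v\,(Hy^2)'dx=9\lambda u_0s^3\int_{-1}^1H\,dx=9\lambda u_0s^3\left(\tfrac23-\tfrac25s^2\right).
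\]
Thus $d=-\frac35\lambda s^2(5-3s^2)+O(\lambda^2)$. Substitution in (\ref{I}) gives (\ref{w1}), and then (\ref{d}) gives (\ref{w2}). \hfill$\blacksquare$

\medskip
To compare with Ref.~\cite{MZ}, put $l=\sqrt{3/\Lambda}$. To first order in $\alpha$ and $\beta$, Eqs.~(\ref{w1}) and (\ref{w2}) become
\begin{gather*}
r_c=l-r_++\frac{\beta\,(r_c-r_+)^2(r_c^2+4r_cr_++r_+^2)}{5r_+r_c\,l^3},\\
Z^2=\frac{(l^2+24\alpha)(1-s^2)^2}{16}+\beta\left(\frac34-\frac45s^2-\frac1{20}s^4+\frac1{10}s^6\right).
\end{gather*}
The first is their shift of the cosmological horizon. The second is their correction to the charge, once $s$ is expressed through $r_+$ and the unperturbed radius $l-r_+$.

\section{Final remarks}

We have shown that lukewarm black holes exist in the full fourth-order theory at finite coupling, for every charge from zero up to the Nariai value $Z_N$. At weak coupling and fixed nonzero charge they reduce to the perturbative configurations of Matyjasek and Zwierzchowska. The other end of the family differs from general relativity: the black hole survives when the charge is switched off. Its Euclidean section is then a smooth non-Einstein solution of the vacuum equations on $S^2\times S^2$.

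By (\ref{small}), the neutral black hole is no larger than the length scale of the higher-derivative terms. It is a solution of quadratic gravity taken as an exact theory, and further curvature terms in an effective action could change it. We have not proved uniqueness at a given charge, nor studied stability. For $\beta>0$ our existence result is limited to the near-Nariai solutions of Proposition~\ref{local}.

\begin{thebibliography}{99}
\bibitem{Stelle} K. S. Stelle, Phys. Rev. D {\bf 16}, 953 (1977).
\bibitem{LPPS} H. L\"u, A. Perkins, C. N. Pope and K. S. Stelle, Phys. Rev. Lett. {\bf 114}, 171601 (2015).
\bibitem{Kundt} J. Podolsk\'y, R. \v{S}varc, V. Pravda and A. Pravdov\'a, Phys. Rev. D {\bf 98}, 021502 (2018); R. \v{S}varc, J. Podolsk\'y, V. Pravda and A. Pravdov\'a, arXiv:1806.09516; V. Pravda, A. Pravdov\'a, J. Podolsk\'y and R. \v{S}varc, arXiv:2012.08551.
\bibitem{Charged} V. Pravda, A. Pravdov\'a and G. Turner, \emph{Charged black holes in quadratic gravity}, arXiv:2406.05908. See also \emph{On vacuum and charged asymptotically (A)dS black holes in quadratic gravity}, arXiv:2511.09547.
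\bibitem{GJ} K. Goldstein and V. Jejjala, arXiv:2609.21797.
\bibitem{MM} F. Mellor and I. Moss, Phys. Lett. B {\bf 222}, 361 (1989); Class. Quantum Grav. {\bf 6}, 1379 (1989).
\bibitem{Romans} L. J. Romans, Nucl. Phys. B {\bf 383}, 395 (1992).
\bibitem{MR} R. B. Mann and S. F. Ross, arXiv:gr-qc/9504015.
\bibitem{WY} E. Winstanley and P. M. Young, Phys. Rev. D {\bf 77}, 024008 (2008); C. Breen and A. C. Ottewill, Phys. Rev. D {\bf 82}, 084019 (2010).
\bibitem{LeBrun} C. LeBrun, arXiv:1411.3992.
\bibitem{MZ} J. Matyjasek and K. Zwierzchowska, Mod. Phys. Lett. A {\bf 26}, 999 (2011), arXiv:1106.2749.
\bibitem{MZ2} J. Matyjasek and K. Zwierzchowska, arXiv:1110.0041.
\bibitem{Pantig} R. C. Pantig, arXiv:2610.03805.
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971).
\bibitem{Rab} P. H. Rabinowitz, J. Funct. Anal. {\bf 7}, 487 (1971).
\bibitem{SW} J. Shi and X. Wang, J. Differential Equations {\bf 246}, 2788 (2009).
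\bibitem{Favard} J. Favard, Bull. Sci. Math. {\bf 57}, 54 (1933).
\bibitem{KW} J. L. Kazdan and F. W. Warner, Ann. of Math. {\bf 99}, 14 (1974).
\end{thebibliography}

\end{document}
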